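\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\bH}{\mathbf H}
\newcommand{\bB}{\mathbf B}
\newcommand{\uu}{\underline u}
\newcommand{\hz}{\hat\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\supp}{supp}

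\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumptions}
\numberwithin{equation}{section}

\title{The small viscosity limit with Neumann boundary conditions for
hyperbolic--parabolic systems and the compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the small viscosity limit of quasilinear symmetric
hyperbolic--parabolic systems at a noncharacteristic boundary that carries
fewer Dirichlet conditions than there are incoming characteristics, the other
conditions being of Neumann type. The uniform Evans condition then fails.
Gu\`es, M\'etivier, Williams and Zumbrun conjectured that the limit solves a
hyperbolic problem with Dirichlet--Neumann boundary conditions. For nonlinear
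systems this was known for Laplacian viscosity, pure Neumann conditions and
totally incoming characteristics. Our first result proves the conjecture for
pure Neumann conditions and any number of incoming characteristics, provided
that waves with tangential wave vector have nontangential group velocity. The
residual problem is then well posed, and the viscous solutions have an
expansion to all orders for as long as the inviscid solution is smooth. Our
second result is that without this proviso the conjecture is false: the
residual problem can be ill posed, and fixed smooth data can generate
viscous solutions that are unbounded as the viscosity tends to zero. For mixed
conditions we prove the conjecture under a refined Evans condition. This
gives the inviscid limit of the compressible Navier--Stokes equations with
zero-gradient outflow conditions, and with high Mach number inflow through an
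insulated wall.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the small viscosity limit at a noncharacteristic boundary
where some or all of the boundary conditions are of Neumann type. The theory of
\cite{GG,MZ1,GMWZ5,GMWZ6} describes the limit when the boundary layer
satisfies a uniform Evans condition. Gu\`es, M\'etivier, Williams and Zumbrun
observed in \cite{GMWZ5} that, for constant layers, this condition fails
whenever there are fewer Dirichlet conditions than incoming characteristics.
They conjectured \cite[Section 1.8]{GMWZ5} that the limit is then governed by
a hyperbolic problem with mixed Dirichlet--Neumann conditions.

In \cite{GMWZ9} the same authors identified this problem and analyzed linear
systems with constant coefficients. They also proved the conjecture for
quasilinear systems with Laplacian viscosity and pure Neumann conditions when
all characteristics are incoming. In that case there is no layer, and the
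trace of the limit solves a closed system on the boundary. They left open
whether the quasilinear residual problem is well posed when incoming and
outgoing characteristics coexist. They also singled out supersonic inflow
through an insulated wall as a physical case beyond the existing methods.

The results of this paper are the following: (i) for pure Neumann conditions,
under a geometric condition on the characteristics, the residual problem is
well posed and gives the small viscosity limit; (ii) the same holds for mixed
conditions under a refined Evans condition; (iii) if the geometric condition in
(i) is dropped, both conclusions can fail; (iv) the hypotheses hold for the
compressible Navier--Stokes equations in two of the cases left open in
\cite{GMWZ5,GMWZ9}. Partial viscosity is allowed throughout, and the inviscid
solution need not be small.

\subsection{Equations and assumptions}

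Let $d\ge2$, $x=(y,x_d)\in\RR^d_+=\{x_d>0\}$ and
$\Omega_T=(-\infty,T]\times\RR^d_+$. We write $X=(t,x)$ and $X'=(t,y)$.
Consider
\begin{equation}\label{visc}
\cL_\eps(u):=A_0(u)\D_tu+\sum_{j=1}^dA_j(u)\D_ju
-\eps\sum_{j,l=1}^d\D_j\big(B_{jl}(u)\D_lu\big)=f ,
\end{equation}
where $u=(u^1,u^2)\in\RR^{N-N'}\times\RR^{N'}$, $A_0^{12}=0$ and
$B_{jl}=\diag(0,b_{jl})$. The case $N'=N$ is allowed. We split the parabolic
unknown further as $u^2=(u^D,u^N)$, and write $u^N=Ku^2\in\RR^{N''}$. The
coefficients are smooth on an open set $\cU\subset\RR^N$, and boundary values
lie in a connected open subset $\cU_\D$.

\begin{ass}\label{H}
\ 

\textup{(H1)} On $\cU$ there is a smooth block lower triangular matrix $S(u)$
such that $SA_0$ is symmetric positive definite and the $SA_j$ are symmetric.

\textup{(H2)} On $\cU$ there are smooth matrices $\tilde b_{jl}$ with
$\tilde b_{jl}+\tilde b_{lj}=S^{22}(b_{jl}+b_{lj})$ such that the quadratic
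form $\sum\tilde b_{jl}\xi_l\cdot\xi_j$ is positive definite on
$(\RR^{N'})^d$. The components $K\sum_l\tilde b_{dl}\D_lu^2$ of the normal
flux involve only $\D_du^N$.

\textup{(H3)} On $\cU_\D$, $\det A_d\ne0$, and $(SA_d)^{11}$ is either
positive definite (inflow) or negative definite (outflow). For $\xi\ne0$ the
eigenvalues $\lambda_j(u,\xi)$ of $A_0^{-1}\sum\xi_lA_l$, and those of its
$(1,1)$ block, have constant multiplicity.

\textup{(H4)} On $\cU_\D$, for $\xi\neq0$, no eigenvector of
$A_0^{-1}\sum\xi_lA_l$ has the form $(u^1,0)$.
\end{ass}

Thus the system is symmetric-dissipative and genuinely coupled in the sense of
\cite{GMWZ5}. For symmetric systems with $A_0=I$ and Laplacian viscosity,
(H1), (H2) and (H4) are automatic. Put $\Gamma_Du=(u^1,u^D)$ in the inflow case
and $\Gamma_Du=u^D$ otherwise. The boundary conditions are
\begin{equation}\label{bc}
\Gamma_Du=g,\qquad \D_du^N=0\qquad\text{on }x_d=0 .
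\end{equation}
Let $N_D$ be the rank of $\Gamma_D$, and let $N_+$ be the number of positive
eigenvalues of $A_0^{-1}A_d$ on $\cU_\D$.

\subsection{Layer profiles and residual boundary conditions}

For $p\in\cU_\D$ the matrix
$$
G_d(p)=b_{dd}^{-1}\big(A_d^{22}-A_d^{21}(A_d^{11})^{-1}A_d^{12}\big)(p)
$$
has no imaginary eigenvalue. Its stable subspace $\FF(p)\subset\RR^{N'}$ has
dimension $N_D+N''-N_+$ \cite[Lemma 1.10]{GMWZ5}. It is the set of values
$\D_zV^2(0)$ of the decaying solutions of $A_d(p)\D_zV=B_{dd}(p)\D_z^2V$. As in
\cite{GMWZ9} we assume:

\medskip
(H5) \emph{$K$ is injective on $\FF(p)$ for $p\in\cU_\D$.}
\medskip

This is automatic if $N''=N'$. The codimension of $K\FF(p)$ in $\RR^{N''}$ is
then
$$
k:=N_+-N_D\ge0 ,
$$
and the conjecture concerns the case $k>0$. A weak layer
$\eps V(X',x_d/\eps)$ can correct the Neumann condition exactly when
$\D_du^N\in K\FF(u)$. This leads to the \emph{residual problem}
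\begin{equation}\label{res}
\cL_0(u^0)=f,\qquad \Gamma_Du^0=g,\quad
\D_du^{0,N}\in K\FF(u^0)\quad\text{on }x_d=0 .
\end{equation}
It has $N_D$ boundary conditions of order zero and $k$ of order one.

\subsection{The Evans function and the stability hypothesis}

Let $\zeta=(\tau,\gamma,\eta)$ with $\gamma\ge0$, and put
$\lambda=\gamma+i\tau$. We use polar coordinates $\zeta=\rho\hz$. Linearize
\eqref{visc}, \eqref{bc} about a constant $p\in\cU_\D$, take $\eps=1$, and
apply the Laplace--Fourier transform. This gives
$$
\D_zU=G(p,\zeta)U,\qquad \Gamma U:=(\Gamma_Du,KU^3)=0\ \text{ at }z=0,
$$
for $U=(U^1,U^2,U^3)=(u^1,u^2,\D_zu^2)$. For $\zeta\ne0$ the matrix $G$ has no
imaginary eigenvalue, and its stable subspace $\EE_-(p,\zeta)$ has dimension
$N_D+N''$ \cite{GMWZ6}. The \emph{Evans function} is
$D(p,\zeta)=|\det(\Gamma|_{\EE_-})|$, computed in an orthonormal basis.

For the residual problem put
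$$
H_0(p,\zeta)=-A_d^{-1}\Big(\lambda A_0+\sum_{j<d}i\eta_jA_j\Big),\qquad
B_0(p,\zeta)v=\big(\Gamma_Dv,\ \ell K(H_0v)^2\big),
$$
where $\ell(p)$ is a $k\times N''$ matrix with kernel $K\FF(p)$. The stable
subspace $\EE^H_-$ of $H_0$ extends continuously to $\gamma=0$, $\zeta\ne0$.
The \emph{Lopatinski determinant} is
$\Delta(p,\hz)=|\det(B_0|_{\EE^H_-})|$.

When $\gamma=0$, the imaginary eigenvalues $i\xi_d$ of $H_0$ correspond to the
real roots of $\tau+\lambda_j(p,\eta,\xi_d)=0$. Such a root is
\emph{nonglancing} if $\D_{\xi_d}\lambda_j\ne0$, and \emph{incoming} if
$\D_{\xi_d}\lambda_j>0$. A frequency is \emph{hyperbolic} if $\gamma=0$ and all
eigenvalues of $H_0$ come from nonglancing real roots.

\begin{defi}\label{adm}
A state $p\in\cU_\D$ is \emph{admissible} if one of the following holds.

\textup{(P)} The conditions are pure Neumann, $N_D=0$, and
\begin{equation}\label{geom}
\D_{\xi_d}\lambda_j(p,\eta,0)\ne0\qquad\text{for all $j$ and all }\eta\ne0 .
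\end{equation}

\textup{(M)} $D(p,\zeta)\ne0$ for $\zeta\ne0$; every zero of $\Delta(p,\cdot)$
is a hyperbolic frequency; and
\begin{equation}\label{refined}
D(p,\zeta)\ge c\,\rho^{k}(\hat\gamma+\rho)\qquad\text{for small }\rho .
\end{equation}
\end{defi}

Condition (P) involves no Evans function. It holds, for instance, when the
characteristics are those of an isotropic medium moving with nonzero normal
velocity. In (M), note that $D=O(\rho^k)$ always, by \eqref{factor} below.
Inequality \eqref{refined} allows $\Delta$ to have simple zeros, as in the
class WR of \cite{BRSZ}, provided that viscosity damps the corresponding modes.
It is the analogue of the refined stability condition of \cite{ZS}.

\subsection{Main results}

We assume (H1)--(H5) throughout. In the next two theorems every state of
$\cU_\D$ is admissible, and $\uu\in\cU_\D$ is a constant. Solutions are
required to take values in a compact subset of $\cU$, to have boundary values
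in $\cU_\D$, and to equal $\uu$ for $t\le0$.

\begin{theo}[The residual problem]\label{T1}
Let $f$ and $g-\Gamma_D\uu$ be smooth, compactly supported, and zero for
$t\le0$. Then for some $T>0$ the problem \eqref{res} has a unique solution
$u^0\in\uu+H^\infty(\Omega_T)$.
\end{theo}

\begin{theo}[The small viscosity limit]\label{T2}
Let $T>0$ be arbitrary, and let $u^0\in\uu+H^\infty(\Omega_T)$ solve
\eqref{res}. For each large $s$ there is $\eps_0>0$ such that, for
$0<\eps\le\eps_0$, the problem \eqref{visc}, \eqref{bc} has a unique solution
$u^\eps\in\uu+H^s(\Omega_T)$. There are smooth functions $u^j(X)$ and
$V^j(X',z)$, the latter decaying exponentially in $z$, such that for every $M$
$$
\Big\|u^\eps-u^0-\sum_{j=1}^M\eps^j\big(u^j+V^j(\cdot,x_d/\eps)\big)
\Big\|_{L^2\cap L^\infty(\Omega_T)}=O(\eps^{M+1}).
$$
In particular $u^\eps-u^0$ is $O(\eps)$ in $L^2\cap L^\infty$. It is
$O(\eps^{1/2})$ in $H^1$.
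\end{theo}

Condition \eqref{geom} cannot be removed.

\begin{theo}[A counterexample]\label{T3}
In dimension $d=3$ there is a symmetric system with Laplacian viscosity and
pure Neumann conditions that satisfies \textup{(H1)--(H5)} and has the
following properties. It has stationary solutions converging uniformly, as
$\eps\to0$, to a smooth stationary solution of \eqref{res}, and:

\textup{(i)} The linearization of \eqref{res} about this solution has
solutions $e^{\lambda t+i\eta\cdot y}\phi(x_3)$, with $0\ne\phi\in H^\infty$ and
$\re\lambda\ge c|\eta|^{1/3}$, for arbitrarily large $|\eta|$.

\textup{(ii)} Let $T>0$ and $\eps_n\to0$. There is an additional forcing term
in $H^\infty$, arbitrarily small, zero for $t\le0$ and independent of $n$, such
that the perturbations it generates in the viscous solutions are unbounded in
$L^2(\Omega_T)$ as $n\to\infty$.
\end{theo}

Finally, consider the compressible Navier--Stokes equations for the density
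$\varrho$, velocity $\mathbf u$ and temperature $\vartheta$. The viscosities are
$\eps\mu$ and $\eps\mu'$, with $\mu>|\mu'|$ as in \cite{GMWZ5}, and the heat
conductivity is $\eps\kappa>0$. The pressure and internal energy satisfy
$P_\varrho>0$ and $e_\vartheta>0$, and $c$ is the sound speed.

\begin{cor}\label{NS}
Theorems \ref{T1} and \ref{T2} apply in the following cases.

\textup{(a)} Isentropic or full equations with outflow, $\mathbf u_d<0$ and
$|\mathbf u_d|\ne c$, under the conditions $\D_d\mathbf u=0$ and
$\D_d\vartheta=0$. For subsonic isentropic outflow the limit solves the Euler
equations with the single boundary condition $\D_d\mathbf u_d=0$.

\textup{(b)} Full equations with $\varrho$ and $\mathbf u$ prescribed,
$\D_d\vartheta=0$, and inflow with $\mathbf u_d>M_0c$. Here $M_0$ depends only,
and locally uniformly, on $\mu'/\mu$ and $\kappa/(\mu e_\vartheta)$. The limit
solves the Euler equations with the same boundary conditions.
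\end{cor}

\subsection{Discussion and open problems}

Under (P), Theorem \ref{T2} extends the nonlinear theorem of \cite{GMWZ9} to
arbitrary numbers of incoming and outgoing characteristics and to partial
viscosity. Theorems \ref{T1} and \ref{T3} together answer the well-posedness
question of \cite[Section 1.2]{GMWZ9}. The subsonic case of Corollary
\ref{NS}(a) is one of the two examples excluded at the end of
\cite[Section 5]{GMWZ5}.

The difficulty is the following. With constant coefficients, $\D_du$ solves a
Dirichlet problem. With variable coefficients its equation contains tangential
derivatives of $u$, and one derivative is lost. The loss comes from incoming
waves with zero normal frequency, which satisfy the Neumann condition at no
cost. We isolate these waves by an operator that almost commutes with the
system, uniformly in $\eps$. The rest of the solution satisfies a uniformly
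stable problem one derivative higher. The isolated waves satisfy a damped
transport equation along the boundary. Under \eqref{geom} they then leave the
boundary. If \eqref{geom} fails they can be trapped near it and amplified at
each reflection.

Several ideas are borrowed. The symbolic symmetrizers are those of
\cite{K,MZ1,GMWZ4,GMWZ6}. Cutoffs transported along bicharacteristics, and the
way we obtain tame estimates, come from the inviscid theory of weakly stable
problems \cite{Co,CS}. Filtering out degenerate modes was used, with constant
coefficients, in \cite{GMWZ9}. The mechanism of Theorem \ref{T3} is the one
found for oblique derivative problems for the wave equation by Ikawa
\cite{I} and Eskin \cite{E}.

We do not claim that \eqref{geom} is necessary for each individual system. We
do not treat curved boundaries or characteristics of variable multiplicity, as
in MHD. Nor do we treat the other example excluded in \cite{GMWZ5}, inflow with
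prescribed density and $\D_d\mathbf u=0$. It would be interesting to know
whether Corollary \ref{NS}(b) holds with $M_0=1$.

\medskip
{\bf Plan of the paper.} Section \ref{frozen} analyzes the symbols. Section
\ref{slow} contains the main microlocal estimate, and Section \ref{linear}
derives the linearized viscous estimates from it. Theorems \ref{T1}, \ref{T2}
and \ref{T3} are proved in Sections \ref{residual}, \ref{nonlinear} and
\ref{counter}, and Corollary \ref{NS} in Section \ref{NSsec}. Approximate
solutions are constructed in Appendix \ref{app}.

\section{The Evans function in the low-frequency limit}\label{frozen}

Fix $p_0\in\cU_\D$. We recall the following facts, which hold under
(H1)--(H4). See \cite{MZ1,MZ3} for strictly parabolic systems, and
\cite{GMWZ4} and \cite[Sections 2--3]{GMWZ6} for partial viscosity.

\begin{lem}\label{known}
\textup{(i)} For $p$ near $p_0$ and small $\zeta$ there is a smooth invertible
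matrix $Y=(Y_H,Y_-,Y_+)$ with $Y^{-1}GY=\diag(H,P_-,P_+)$. Here
$\pm\re P_\pm\ge c>0$, $H=H_0+O(|\zeta|^2)$ and $Y_H(p,0)u=(u,0)$, and the
columns of $Y^3_-(p,0)$ are a basis of $\FF(p)$.

\textup{(ii)} The stable subspace $\check\EE_-$ of the smooth matrix
$\check H(p,\hz,\rho)=\rho^{-1}H(p,\rho\hz)$ extends continuously to
$\hat\gamma\ge0$, $\rho\ge0$. It equals $\EE^H_-$ at $\rho=0$.

\textup{(iii)} For each $\hz_0$ there are complementary projectors $\Pi_\pm$,
with $\Pi_-$ onto $\EE^H_-(p_0,\hz_0)$, with the following property. For every
$\kappa>0$ there is a smooth Hermitian matrix $\cS(p,\hz,\rho)$ near
$(p_0,\hz_0,0)$ such that
$$
\re(\cS\check H)\ge c(\hat\gamma+\rho),\qquad
(\cS w,w)\ge\kappa|\Pi_+w|^2-|\Pi_-w|^2\quad\text{at }(p_0,\hz_0,0).
$$

\textup{(iv)} \cite[Corollary 1.29]{GMWZ5} For Dirichlet conditions, $N''=0$,
the Evans function is bounded away from zero on bounded sets of frequencies.
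\end{lem}

By constant multiplicity, a nonglancing root continues to a single semisimple
eigenvalue of $H_0$. This eigenvalue is holomorphic in $\lambda$, and equals
$i\xi(p,\tau,\eta)$ with $\xi$ real when $\gamma=0$. It gives a diagonal block
$Q$ of $\check H$ such that
\begin{equation}\label{block}
Q(p,\hz,\rho)=i\xi(p,\hat\tau,\hat\eta)I+\hat\gamma Q'+\rho Q'',
\end{equation}
with $Q',Q''$ smooth. We call $Q$ a \emph{regular block}. Its invariant
subspace lies in $\check\EE_-$ if the root is incoming, and meets
$\check\EE_-$ trivially otherwise.

We now eliminate the fast modes from the boundary condition. By (H5), $KY_-^3$
is injective for small $\zeta$. Let $Z(p,\zeta)$ be a smooth left inverse, and
extend $\ell$ smoothly so that $\ell KY_-^3=0$. Put
\begin{equation}\label{Pi}
\Pi=\begin{pmatrix}I&-\Gamma_DY_-Z\\0&\ell\end{pmatrix},\qquad
B=\Pi\Gamma Y_H .
\end{equation}
Then $\Pi\Gamma Y_-=0$. Since $Y_H^3=Y_H^2H$, the last $k$ rows of $B$ equal
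$\rho\,\ell KY_H^2\check H$. Let $\check B(p,\hz,\rho)$ be $B$ with these rows
divided by $\rho$. It is smooth and equals $B_0$ at $\rho=0$. For small $\rho$
we have, up to factors bounded above and below,
\begin{equation}\label{factor}
D(p,\zeta)\approx\rho^k\big|\det(\check B|_{\check\EE_-})\big| .
\end{equation}
Let $\Sigma$ be the compact set of zeros of $\Delta(p_0,\cdot)$. The next lemma
contains everything we use about admissibility.

\begin{lem}\label{normal}
Let $p_0$ be admissible. Then $D(p_0,\zeta)\ne0$ for $\zeta\ne0$, and
$\Sigma\subset\{\hat\gamma=0\}$. For $\hz$ in a neighborhood $\cO$ of $\Sigma$
and $(p,\rho)$ near $(p_0,0)$ there is a smooth spectral projector $\pi_b$ of
$\check H$ with the following properties near each $\hz_0\in\Sigma$.

\textup{(a)} $\pi_b$ is the sum of the projectors of some incoming regular
blocks.

\textup{(b)} If $r_b$ and $r_g$ are smooth bases of the range and the kernel of
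$\pi_b$, there is a smooth invertible $J$ such that
$$
J\check B\,(r_b,r_g)=\begin{pmatrix}M&*\\0&B_g\end{pmatrix}.
$$
Here $M$ is square, and $B_g$ is injective on $\EE^H_-\cap\ker\pi_b$ at
$(p_0,\hz_0,0)$.

\textup{(c)} There is a smooth matrix $\cS_b$ with
$\re(\cS_bM)\ge c(\hat\gamma+\rho)$.
\end{lem}

\begin{proof}
\textbf{1. Case (P).} Suppose $U\in\EE_-$ and $U^3=0$. Then $GU\in\EE_-$
satisfies the Dirichlet condition $(GU)^2=U^3=0$. By Lemma \ref{known}(iv),
$GU=0$, so $U=0$. Thus $D\ne0$.

We have $\check B=B_D\check H$ with $B_D=\ell Y_H^2$. Since
$Y_-^3=Y_-^2P_-$, the matrix $\ell$ also annihilates $Y^2_-$. Hence the
Dirichlet Evans function is comparable to $|\det(B_D|_{\check\EE_-})|$, and
$B_D$ is an isomorphism on $\EE^H_-$. So $\Sigma$ is the set where $H_0$ is
singular on $\EE^H_-$. By \eqref{geom}, it consists of the frequencies
$(-\lambda_j(p_0,\eta,0),0,\eta)$ with $\D_{\xi_d}\lambda_j(p_0,\eta,0)>0$.

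Let $\pi_b$ be the projector of the regular block $Q$ of the root $\xi_d=0$.
Choose $J$ with $JB_Dr_b=(I,0)^T$. Then the triangular form in (b) holds with
$M=Q$. If $w\in\EE^H_-\cap\ker\pi_b$ is annihilated by $B_g$, then $B_DH_0w$
lies in the range of $B_Dr_b$. So $H_0w$ lies in both the range and the kernel
of $\pi_b$, and $w=0$. Property (c) holds with $\cS_b=r_b^*\cS r_b$.

\textbf{2. Case (M).} Let $\pi_b$ project onto all incoming blocks. Then (a)
and (b) hold with $J=I$, $M=\check Br_b$ and no rows $B_g$. By \eqref{refined}
and \eqref{factor}, $|\det M|\ge c(\hat\gamma+\rho)$ at $p=p_0$.

At $\rho=0$, $\det M$ is a nonvanishing multiple of a homogeneous function that
is holomorphic in $\lambda$ and real for $\gamma=0$. Indeed $iH_0$ is then
real, with real eigenvectors. The lower bound shows that the zero at $\hz_0$ is
simple. It therefore continues to a real smooth zero $\tau=\sigma(p,\eta)$, and
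Taylor's formula gives
$$
\det M=i\big(\hat\tau-\sigma(p,\hat\eta)\big)a_1+\hat\gamma a_2+\rho a_3 .
$$
The $a_j$ are smooth, and $a_1=a_2\ne0$ at $(p_0,\hz_0,0)$ by the
Cauchy--Riemann equation. Suppose $\re(a_3/a_1)\le0$ there. We could then
choose $\hz$, with $\hat\gamma\ge0$, so that
$i(\hat\tau-\sigma)+\hat\gamma=-\rho\,(a_3/a_1)(p_0,\hz_0,0)$. This would give
$\det M=o(\rho)$, a contradiction. Hence (c) holds with
$\cS_b=a_1^{-1}\operatorname{adj}M$.
\end{proof}

\section{Filtering and the estimate for the slow modes}\label{slow}

\subsection{Symbolic calculus}

We use the left quantization $\Op$ in $X'$, with $x_d$, $\gamma\ge1$ and
$\eps\in[0,1]$ as parameters. Put
$$
\Lambda=|\zeta|,\qquad \nu=(\gamma+\eps\Lambda^2)^{1/2},\qquad
m=\Lambda(1+\eps\Lambda^2)^{-1/2},
$$
and use the same letters for the corresponding Fourier multipliers. Note that
\begin{equation}\label{mnu}
m\le\min(\Lambda,\eps^{-1/2}),\qquad \Lambda/m\le\nu,\qquad
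m\gtrsim\gamma^{1/2}\ \text{ if }\eps\gamma\ls1 .
\end{equation}
We write $\|\cdot\|$ and $|\cdot|$ for the $L^2$ norms in $x_d>0$ and on
$x_d=0$. A subscript $s$ means that $\Lambda^s$ is applied first.

If $W$ is a product of powers of $\Lambda,\nu,m$, then $S(W)$ is the class of
symbols with
$|\D_X^\alpha\D_{\tau,\eta}^\beta a|\le C_{\alpha\beta}W\Lambda^{-|\beta|}$,
uniformly in the parameters. We use the standard calculus for these classes,
and the sharp G\aa rding inequality for systems
\cite[Sections 18.5--18.6]{Ho}: if $a\in S(\Lambda)$ and $\re a\ge0$, then
$\re\Op(a)\ge-C$. A symbol that is defined, or positive, only in some region of
$(\hz,\eps\Lambda)$ is tacitly multiplied by a cutoff equal to one near the
support of the cutoff in use. This produces errors of order $-\infty$.

We say that a function $p(X)$ is \emph{$\delta$-close to $p_0$} if it is smooth
with bounded derivatives, equals $p_0$ when $|t|$ or $x_d$ is large, and
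$$
\sup|p-p_0|+\int_0^\infty\sup_{X'}|\nabla_{X'}p|\,dx_d\le\delta .
$$
For such $p$ and for small $\eps\Lambda$ define
$$
\bH=\Lambda\check H(p(X),\hz,\eps\Lambda)\in S(\Lambda),\qquad
\bB=\check B(p(X',0),\hz,\eps\Lambda)\in S(1).
$$
For $\eps=0$ these are the symbols of the linearized residual problem.

\subsection{The main estimate}

\begin{prop}\label{key}
Let $p_0$ be admissible. There are $\delta,\rho_0>0$, depending only on $p_0$,
with the following property. Let $p$ be $\delta$-close to $p_0$, let
$c\in S(1)$ be a matrix symbol, and let $s\ge0$. If $w\in H^\infty$ has
tangential spectrum in $\{\eps\Lambda\le\rho_0\}$ and
$F=(\D_d-\Op(\bH+c))w$, then for $\gamma\ge\gamma_0$
\begin{equation}\label{keyest}
\|\nu w\|_s+|w|_s\le C\gamma^{-1/2}\big(\|mF\|_s+|m\Op(\bB)w|_s\big).
\end{equation}
The same holds with $\bH$ and $\bB$ replaced by direct sums of any number of
copies. For $s=0$, the constants $C$ and $\gamma_0$ depend on the derivatives
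of $p$ and $c$ only up to an order that depends on $d$ alone.
\end{prop}

\begin{proof}
Conjugation by $\Lambda^s$ changes $c$ by an element of $S(1)$, and changes
$\bB$ by an element of $S(\Lambda^{-1})$. The latter contributes
$C\gamma^{-1/2}|w|_s$ to the right side of \eqref{keyest}. So we may take $s=0$.
The conclusions of Lemmas \ref{known} and \ref{normal} that we use pass to
direct sums. Put
$$
\cG=\|mF\|+|m\Op(\bB)w|+\|\nu w\|+|w| .
$$
It suffices to show that $\|\nu w\|+|w|\ls\gamma^{-1/2}\cG$.

\textbf{1. Symmetrizers.} Let $\chi(\hz)$ be supported near $\hz_0$, and let
$\cS$ be as in Lemma \ref{known}(iii). Then $\re(\cS\bH)\ge c\nu^2$ near
$\supp\chi$. Let $v$ be $w$, or the image of $w$ under an operator of the
calculus. Differentiate $\re(\Op(\cS)\chi v,\chi v)$ in $x_d$ and apply the
sharp G\aa rding inequality. This gives
\begin{equation}\label{symm}
\re(\Op(\cS)\chi v,\chi v)_{x_d=0}+c\|\nu\chi v\|^2
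\ls\|\nu^{-1}(\D_d-\Op(\bH))v\|\,\|\nu v\|+\|v\|^2+\|w\|^2 .
\end{equation}
Take $v=w$ and sum over a partition of unity. For large $\gamma$ we find
$\|\nu w\|\ls|w|+\gamma^{-1/2}\|F\|$. It remains to prove
\begin{equation}\label{trace}
|w|\ls\gamma^{-1/2}\cG .
\end{equation}

\textbf{2. The filter.} We construct $\cP\in\Op S(1)$, with principal symbol
$\varpi$, such that
\begin{equation}\label{comm}
[\D_d-\Op(\bH+c),\cP]\in\Op S(\nu^2/\Lambda).
\end{equation}
Moreover $\varpi$ is supported in a fixed compact subset of $\cO$, its range
lies in that of $\pi_b$, its size is bounded independently of $\delta$, and
$\varpi=\pi_b$ on a fixed neighborhood of $\Sigma$.

Cover $\Sigma$ by small open sets $\cO_i\subset\cO$. On each of them
$\check H$ is conjugate to $\diag(Q_1,\dots,Q_n,Q_g)$, where $Q_1,\dots,Q_n$
are the regular blocks in $\pi_b$. These $n+1$ blocks have disjoint spectra.
Solving Sylvester equations for the off-diagonal terms of order zero, as in
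\cite{Ta}, we find an elliptic $T\in S(1)$ and $q_l\in S(1)$ such that on
$\cO_i$
$$
\Op(T)\big(\D_d-\Op(\bH+c)\big)=
\big(\D_d-\Op\diag(\Lambda Q_l+q_l)\big)\Op(T)
\mod\Op S(\Lambda^{-1}).
$$
By \eqref{block}, $\Lambda Q_l=i\xi_l(p(X),\tau,\eta)I$ modulo $S(\nu^2)$ for
$l\le n$.

Choose functions $\chi_i(\tau,\eta)\ge0$, homogeneous of degree zero and
supported in $\cO_i$, whose sum is at most one and equals one near $\Sigma$.
Let $\chi_{il}(X,\tau,\eta)$ solve
$$
\D_d\chi_{il}-\D_{\tau,\eta}\xi_l\cdot\D_{X'}\chi_{il}
+\D_{X'}\xi_l\cdot\D_{\tau,\eta}\chi_{il}=0,\qquad
\chi_{il}=\chi_i\ \text{ for large }x_d .
$$
The data are consistent with the equation because $p$ is constant for large
$x_d$. The flow acts over a bounded range of $x_d$, so the derivatives of
$\chi_{il}$ are bounded. It moves $(\tau,\eta)$ by $O(\delta|(\tau,\eta)|)$. So
for small $\delta$ the support of $\chi_{il}$ stays in $\cO_i$. For the same
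reason, the cutoffs attached to a given block still sum to one on a fixed
neighborhood of $\Sigma$.

Let $\psi(\hat\gamma)$ be a cutoff with small support, equal to one near zero.
Where $\psi'\ne0$ we have $\nu^2/\Lambda\gtrsim1$. Since $\chi_{il}$ is scalar,
the transport equation gives
$$
\big[\D_d-\Op(\Lambda Q_l+q_l),\Op(\psi\chi_{il})\big]\in\Op S(\nu^2/\Lambda).
$$
Let $T^\sharp$ be a microlocal parametrix of $\Op(T)$, and put
$$
\cP=\sum_iT^\sharp\,\Op\diag(\psi\chi_{i1}I,\dots,\psi\chi_{in}I,0)\,\Op(T).
$$
This operator has the required properties. Since $m\le\Lambda$, it follows from
\eqref{comm} that $v:=m(1-\cP)w$ satisfies
\begin{equation}\label{veq}
\|\nu^{-1}(\D_d-\Op(\bH))v\|\ls\|\nu^{-1}v\|+\cG .
\end{equation}

\textbf{3. The filtered problem is uniformly stable.} Fix any $\hz_0$. Choose a
smooth family of subspaces $\EE$ near $(p_0,\hz_0,0)$ that equals $\EE^H_-$ at
that point and contains the range of $\varpi$. In $\cO$ one may take the sum of
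the range of $\pi_b$ and $(1-\pi_b)\EE^H_-(p_0,\hz_0)$.

If $\hz_0\notin\Sigma$, put $\bB^\sharp=\bB$. If $\hz_0\in\Sigma$, let
$(\ell_b,\ell_g)$ be the rows dual to $(r_b,r_g)$, and put
$\bB^\sharp=(\ell_b,B_g\ell_g)$. In both cases $\bB^\sharp$ is an isomorphism
from $\EE$ to $\CC^{N_+}$. Let $R$ be its inverse. Then
$\Pi^\sharp=1-R\bB^\sharp$ vanishes on $\EE$. In the first case
$\Pi^\sharp\varpi=0$, so
\begin{equation}\label{noncrit}
1=R\bB+\Pi^\sharp(1-\varpi).
\end{equation}
In the second case $\varpi=\pi_b$, and by Lemma \ref{normal}(b) the rows of
$\bB^\sharp(1-\varpi)$ are combinations of those of $\bB$. In either case we
obtain
\begin{equation}\label{ident}
(1-C_2)(1-\varpi)=C_1\bB,\qquad C_1,C_2\in S(1),
\end{equation}
with $C_2=(1-\varpi)\Pi^\sharp$ or $C_2=\Pi^\sharp$ respectively.

The matrix $C_2$ is bounded independently of $\delta$ and vanishes on $\EE$.
Hence, near $(p_0,\hz_0,0)$, every vector $a$ satisfies
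$|a|\ls|(1-C_2)a|+|\Pi_+a|$. Choosing $\kappa$ large in Lemma
\ref{known}(iii), we get
$$
\cS+C(1-C_2)^*(1-C_2)\ge c>0
$$
on a neighborhood that does not depend on $\delta$. Take a finite cover of the
half-sphere by such neighborhoods, and then fix $\delta$ and $\rho_0$ small.

By \eqref{ident}, $|\Op(1-C_2)\chi v|\ls\cG$, since $m$ times an operator of
order $-1$ is bounded. Insert this and \eqref{veq} in \eqref{symm}, apply
G\aa rding's inequality on the boundary, and sum over the cover. For large
$\gamma$ we obtain
\begin{equation}\label{vest}
\|\nu v\|+|v|\ls\cG .
\end{equation}

\textbf{4. The equation on the boundary.} If $\chi$ is supported near
$\hz_0\notin\Sigma$, then \eqref{noncrit} and \eqref{vest} give
$|m\chi w|\ls\cG$.

Let $\chi$ be supported near $\hz_0\in\Sigma$, and put
$\phi=\Op(\chi\ell_b)w|_{x_d=0}$. By Lemma \ref{normal}(b), the rows of
$M\ell_b$ are combinations of those of $\bB$ and $1-\pi_b$. Hence
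$|m\Op(M)\phi|\ls\cG$. By Lemma \ref{normal}(c),
$\re(\Lambda\cS_bM)\ge c\nu^2$. The sharp G\aa rding inequality and
\eqref{mnu} give
$$
c|\nu\phi|^2\le\re\big(\Op(\Lambda\cS_b)\Op(M)\phi,\phi\big)+C|w|^2
\ls\cG\,|\nu\phi|+\cG^2 .
$$
So $|\nu\phi|\ls\cG$. Finally,
$\chi w=\Op(r_b)\phi+\chi m^{-1}v$ modulo an operator of order $-1$ applied to
$w$. Since $m,\nu\gtrsim\gamma^{1/2}$, summing over the cover proves
\eqref{trace}.
\end{proof}

\section{Linearized stability estimates}\label{linear}

We consider operators of the form
\begin{equation}\label{L}
Lv=A_0(b)\D_tv+\sum A_j(b)\D_jv-\eps\sum\D_j(B_{jl}(b)\D_lv)+c_0v
+\eps\sum\D_j(c_jv),
\end{equation}
where the first block row of $c_j$ vanishes for $j\ge1$. The boundary
conditions are
\begin{equation}\label{Lbc}
\Gamma_Dv=0,\qquad \D_dv^N+\beta v=0 .
\end{equation}
The linearization of \eqref{visc}, \eqref{bc} about $b$ has this form, with
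$\beta=0$.

Put $z=x_d/\eps$. Fix $\theta>0$ small compared with the spectral gap of $G_d$
over the boundary states in use. A \emph{two-scale function} is a function
$a(X,z,\eps)$ whose derivatives in $(X,z)$ are all bounded uniformly in $\eps$,
and which converges like $e^{-2\theta z}$ as $z\to\infty$, together with these
derivatives. In this section the norms of $v$, $f$ and the other data include
the weight $e^{-\gamma t}$.

\subsection{Energy estimates}Put
$$
\cN(v)^2=\gamma\|v\|^2+\eps\|\nabla_xv^2\|^2+\eps^{-1}\|e^{-\theta z}v\|^2+|v|^2.
$$

\begin{lem}\label{energy}
Let $b$ be uniformly Lipschitz, with values in a compact subset of $\cU$ and
boundary values in a compact subset of $\cU_\D$. Let $c_j$ and $\beta$ be
uniformly bounded. Suppose that $Lv=f+\sum\D_jh_j$ with $h_j^1=0$, and that
$\Gamma_Dv=0$ and $\D_dv^N+\beta v=r$ on the boundary. Then, for
$\gamma\ge\gamma_0$ and $\eps\le\eps_0$,
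\begin{equation}\label{en}
\cN(v)^2\le C\big(\eps^{-1}\|e^{-\theta z}v^2\|^2+\gamma^{-1}\|f\|^2
+\eps^{-1}\|h\|^2+|h|^2+\eps^2|r|^2\big).
\end{equation}
If $h=0$ and $r=0$, $|\nabla\varphi(x)|\le1$ and $\gamma=C_0/\eps$, then
\begin{equation}\label{crude}
\|e^{\varphi/\eps}v\|+\eps\|e^{\varphi/\eps}\nabla_xv^2\|
\le C\eps\|e^{\varphi/\eps}f\| .
\end{equation}
Both estimates hold on $\RR\times\RR^d_+$ and on $\Omega_T$. The constants $C$
and $C_0$ depend only on $\theta$ and the compact sets.
\end{lem}

\begin{proof}
Let $\omega=\exp(\pm e^{-2\theta z})$, with the plus sign for inflow. Take the
scalar product of $S(b)Lv$ with $\omega e^{-2\gamma t}v$ and integrate by
parts. The time derivative controls $\gamma\|v\|^2$.

When $\D_d$ falls on $\omega$ in the convective term, we obtain
$\pm\theta\eps^{-1}e^{-2\theta z}\omega\,(SA_dv,v)$. By (H3), near the boundary
this is at least $\eps^{-1}e^{-2\theta z}(c|v^1|^2-C|v^2|^2)$. Away from the
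boundary it is exponentially small. The convective boundary term is at least
$c|v^1|^2-C|v^2|^2$, because $v^1=0$ there in the inflow case.

The viscous term equals $-\eps\sum\D_j(\tilde b_{jl}\D_lv^2)$ up to
$O(\eps|\nabla v^2|)$. By (H2) it controls $\eps\|\nabla v^2\|^2$, and its
boundary term is $O(\eps(|v|+|r|)|v|)$. Integrate the terms $\D_jh_j$ and
$\eps\D_j(c_jv)$ by parts. Young's inequality and the trace inequality
$$
|v^2|^2\le a\,\eps\|\D_dv^2\|^2+C_a\eps^{-1}\|e^{-\theta z}v^2\|^2,
\qquad a>0,
$$
then give \eqref{en}.

With the additional weight $e^{2\varphi/\eps}$, the new terms are
$O(\eps^{-1}|v|^2+|v||\nabla v^2|)$. They are absorbed when $\gamma=C_0/\eps$,
and so is the first term on the right of \eqref{en}.
\end{proof}

For fixed $\eps$ and smooth coefficients, the problem $Lv=f$ with \eqref{Lbc}
has a unique solution that vanishes in the past and is $H^\infty$ on bounded
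time intervals, whenever $f$ has these properties. This is standard. One solves
alternately the symmetric hyperbolic problem for $v^1$, which is maximally
dissipative, and the coercive parabolic problem for $v^2$. The iteration
converges for large $\gamma$.

\subsection{Uniform estimates near a constant state}

We say that $L$ is \emph{localized at $p_0$} if $b=p+\eps b_1$, where $p$ is
$\delta$-close to $p_0$; if $b_1$ and the $c_j$ are two-scale and $\beta$ has
bounded derivatives; and if $b_1$, $c_j$ and $\beta$ vanish for large $|t|$.
Let $\cN_s$ be $\cN$ with a subscript $s$ on each norm.

\begin{prop}\label{local}
Let $p_0$ be admissible. There is $\delta>0$ with the following property. Let
$L$ be localized at $p_0$, and let $e^{-\gamma t}v\in H^\infty$ satisfy $Lv=f$
and \eqref{Lbc}. Then, for $s\ge0$, $\gamma\ge\gamma_0(s)$ and
$\eps\le\eps_0(s)$,
\begin{equation}\label{locest}
\cN_s(v)\le C_s\cD,\qquad
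\cD:=\|mf\|_s+\eps^{-1/2}\|e^{-\theta z}f\|_s .
\end{equation}
\end{prop}

\begin{proof}
\textbf{1. The first-order system.} The function
$V=e^{-\gamma t}(v,\eps\D_dv^2)$ satisfies
\begin{equation}\label{first}
\eps\D_dV=\Op(G(p,\eps\zeta))V+\eps\cR V+\eps F,\qquad
\Gamma V=O(\eps)V\ \text{ on }x_d=0 .
\end{equation}
Here $F$ is a two-scale matrix times $e^{-\gamma t}f$, and $\cR$ is a
polynomial in $\eps(\D_t+\gamma)$ and $\eps\nabla_y$ with two-scale
coefficients. Like $G$, it has degree at most one, except for terms in
$\eps^2\nabla_y^2V^2$. The second block row of \eqref{first} is
$\eps\D_dV^2=V^3$.

Let $\chi_0(\eps\zeta)$ equal one near zero and be supported in
$\eps\Lambda\le\rho_0$. Let $\chi_\infty(\eps\zeta)$ equal one for
$\eps\Lambda\le R$ and zero for $\eps\Lambda\ge2R$. Put
$E=\cN_s(v)+\|\nu\chi_\infty V\|_s$. Then
\begin{equation}\label{aux}
\|V^3\|_s+\|e^{-\theta z}V\|_s+\|\eps\Lambda\chi_\infty V\|_s\ls\eps^{1/2}E,
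\qquad |(1+\eps\Lambda)^{-2}V|_s\ls E+\cD .
\end{equation}
The second bound follows from the first, from \eqref{first}, and from
\begin{equation}\label{tr2}
|a|^2\ls\eps^{-1}\|e^{-\theta z}a\|^2+\eps\|e^{-\theta z}\D_da\|^2 .
\end{equation}
We show that each of $(1-\chi_\infty)V$, $(\chi_\infty-\chi_0)V$ and $\chi_0V$
contributes at most $C(\gamma^{-1/2}+\eps)(E+\cD)$ to $E$. This proves
\eqref{locest}. The last two pieces vanish unless $\eps\gamma\le2R$, so for them
$\eps^{1/2}\ls\gamma^{-1/2}$.

\textbf{2. High frequencies.} Apply $\Lambda^s(1-\chi_\infty)$ to
\eqref{first}. On the support of this multiplier we have $\eps^{-1}\le\Lambda$.
So the commutators, divided by $\eps$, are bounded by
$\|V\|_s+\eps\|\nabla_yv^2\|_s\ls E$. The resulting function $v_h$ therefore
satisfies $Lv_h=f_h$ with $\|f_h\|\ls E+\cD$. It satisfies the boundary
conditions of Lemma \ref{energy} with $|r|\ls E$.

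We must absorb the first term on the right of \eqref{en}. If
$\eps\gamma\ge R$, it is at most $R^{-1}\cN(v_h)^2$. Otherwise, pass to the
variables $X/\eps$ and put $\phi=e^{-\theta z}e^{-\gamma t}v_h^2$, with
$e^{-\gamma t}$ referring to the original time. Let $H^{\pm1}$ denote
$L^2_tH^{\pm1}(\RR^d_+)$. The spectral localization and the equation give
\begin{align*}
\|\phi\|_{H^{-1}}&\le R^{-1}\big(\|(\D_t+\eps\gamma)\phi\|_{H^{-1}}
+\|\nabla_y\phi\|_{H^{-1}}\big)\\
&\ls R^{-1}\big(\|e^{-\theta z}v_h\|+\|\nabla v_h^2\|+\|\eps f_h\|\big).
\end{align*}
We now use the interpolation inequality on $\RR^d_+$ \cite[Chapter 1]{LM},
\begin{equation}\label{interp}
\|\phi\|^2_{L^2}\ls\|\phi\|_{H^{-1}}\|\phi\|_{H^1} .
\end{equation}
In the original variables it yields
$\eps^{-1}\|e^{-\theta z}v_h^2\|^2\ls R^{-1}\cN(v_h)^2+\gamma^{-1}\|f_h\|^2$.

Fix $R$ large. For small $\eps$ this choice does not depend on the derivatives
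of the coefficients. Then \eqref{en} gives
$\cN(v_h)\ls(\gamma^{-1/2}+\eps)(E+\cD)$.

\textbf{3. Medium frequencies.} From now on the cutoffs are smooth compactly
supported functions of $\eps\zeta$. The composition formula is then an
expansion in powers of $\eps$, with remainders that gain any power of
$(1+\eps\Lambda)^{-1}$.

At a frequency $\zeta_0\ne0$, the matrix $G(p_0,\zeta_0)$ has no imaginary
eigenvalue, and $\Gamma$ is injective on $\EE_-$ by Lemma \ref{normal}. Hence
there is a constant Hermitian matrix $\cS$ with $\re(\cS G)>0$ and
$\cS+C\Gamma^*\Gamma>0$. These inequalities persist near $(p_0,\zeta_0)$. For a
cutoff $\chi(\eps\zeta)$ supported near $\zeta_0$, G\aa rding's inequality and
\eqref{aux} give
$$
\eps^{-1/2}\|\chi V\|_s+|\chi V|_s\ls\eps^{1/2}(E+\cD).
$$
Finitely many such cutoffs cover the support of $\chi_\infty-\chi_0$, and we
decrease $\delta$ accordingly. This is the required bound, since
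$\nu\ls\eps^{-1/2}$ there.

\textbf{4. Low frequencies: the equations.} Put
$w=(w_H,w_-,w_+)=\chi_0\Op(Y^{-1}(p,\eps\zeta))V$. Then
\begin{equation}\label{diag}
\D_dw_H=\Op(\bH)w_H+F_H,\qquad
\eps\D_dw_\pm=\Op(P_\pm)w_\pm+\eps F_\pm ,
\end{equation}
where $(F_H,F_-,F_+)=\chi_0\Op(Y^{-1})F+\Op(r)V+O(\eps)V$. The symbol
$r(X,z,\eps\zeta,\eps)$ is two-scale and is supported in $\supp\chi_0$.

Write $r$ as the sum of three terms: its limit at $z=\infty$ and $\zeta=0$,
multiplied by $\chi_0$; a term $O(e^{-\theta z})$; and a term
$O(\eps\Lambda)\chi_\infty$. By \eqref{aux}, the last two contribute
$O(\eps^{1/2}E)$. Since $Y_H(p,0)u=(u,0)$, \eqref{aux} also gives
$\chi_0V=(w_H,0)+O(\eps^{1/2}E)$. Hence
$$
F_H=c(X)w_H+\big(\chi_0\Op(Y^{-1})F\big)_H+O(\eps^{1/2}E)
$$
in the norm $\|\cdot\|_s$, where $c$ has bounded derivatives. As
$m\le\eps^{-1/2}$, this implies
\begin{equation}\label{int}
\|m(\D_d-\Op(\bH+c))w_H\|_s\ls E+\cD .
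\end{equation}
The energy estimate for $w_+$, with weight $e^{-2\theta z}$, gives
\begin{equation}\label{plus}
|w_+|_s\ls\eps^{1/2}\|e^{-\theta z}F_+\|_s\ls\eps(E+\cD).
\end{equation}

\textbf{5. Low frequencies: the boundary condition.} By \eqref{first} and
\eqref{aux}, $|\Op(\Gamma Y)w|_s\ls\eps(E+\cD)$. Apply $\Op(\Pi)$, with $\Pi$
as in \eqref{Pi}, and use \eqref{plus}. This gives
$|\Op(B)w_H|_s\ls\eps(E+\cD)$. The last $k$ rows of $B/\eps$ belong to
$S(\Lambda)$. Apply $m(\eps\Lambda)^{-1}$ to these rows and $m$ to the others.
By \eqref{mnu},
$$
|m\Op(\bB)w_H|_s\ls E+\cD .
$$
Together with \eqref{int} and Proposition \ref{key}, this yields
$$
\|\nu w_H\|_s+|w_H|_s\ls\gamma^{-1/2}(E+\cD).
$$

Since $\Gamma Y_-$ is injective, $|w_-|_s\ls|w_H|_s+\eps(E+\cD)$. The unweighted
energy estimates for \eqref{diag} then give
$\eps^{-1/2}\|w_\pm\|_s+|w_\pm|_s\ls\gamma^{-1/2}(E+\cD)$. Also
$$
\eps^{-1/2}\|e^{-\theta z}w_H\|_s\ls|w_H|_s+\eps^{1/2}\|\D_dw_H\|_s
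\ls\gamma^{-1/2}(E+\cD).
$$
Finally, $\chi_0V=\Op(Y)w+O(\eps)V$ and $Y_H^3=O(\eps\Lambda)$. So these bounds
control every term that $\chi_0V$ contributes to $E$.
\end{proof}

Estimate \eqref{locest} applies to the solution that vanishes in the past, for
every $f\in H^\infty$ with compact support in $t$. Indeed, for large $t$ the
coefficients are constant. For constant coefficients, \eqref{locest} with $s=0$
and the dimension count for $\EE_-$ give a resolvent that is holomorphic and
bounded in a half-plane $\gamma\ge\gamma_1(p_0)$. By the Paley--Wiener theorem,
$e^{-\gamma t}v\in H^\infty$ for all $\gamma\ge\gamma_1$.

\subsection{Localization and the global estimate}\label{patch}

Let $u^0$ be as in Theorem \ref{T2}, and extend it slightly beyond $t=T$. Let
$L$ have $b=u^0+\eps b_1$, with $b_1$ and the $c_j$ two-scale.

Take a boundary point $X_0$ and put $p_0=u^0(X_0)$. Multiply $b-p_0$, $c_j$ and
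$\beta$ by a cutoff to a ball of radius $r$ about $X_0$. The resulting $p$ is
$O(r)$-close to $p_0$, so for small $r$ we obtain a localized operator.
Similarly, a cutoff to large $|y|$, bounded $x_d$ and bounded $t$ gives an
operator localized at $\uu$.

By compactness there are $r>0$ and finitely many localized operators $L_i$
with the following property. For each $t_0\le T$ there is a finite partition of
unity $1=\varphi_0(x)+\sum_{i\ge1}\varphi_i(x)$ such that $\varphi_0$ is
supported in $x_d\ge r$, and $L=L_i$ within distance $r$ of
$\{t_0\}\times\supp\varphi_i$. Choose $T_1>0$ with $(1+C_0)T_1\ll\theta r$ and
$T_1\ll r$. The numbers $r$ and $T_1$ depend only on $u^0$.

\begin{prop}\label{global}
There is $K_0$, depending only on $u^0$, such that for small $\eps$ every $v$
that satisfies \eqref{Lbc} and vanishes for $t\le0$ obeys
$$
\|v\|_{L^2(\Omega_T)}\le C\eps^{-K_0}\|Lv\|_{L^2(\Omega_T)} .
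$$
\end{prop}

\begin{proof}
Suppose first that $v=0$ for $t\le t_0$, and work on $[t_0,t_0+T_1]$. By
causality, \eqref{crude} and density, we may assume that $f=Lv$ is smooth and
supported in this interval. Split it as $\sum\varphi_if$.

For $i\ge1$ let $v_i$ solve $L_iv_i=\varphi_if$. Proposition \ref{local} gives
$\|v_i\|\ls\eps^{-1/2}\|f\|$. Let $\psi_i(x)$ equal one within distance $r/4$
of $\supp\varphi_i$, vanish beyond distance $r/2$, and be independent of $x_d$
near the boundary. Apply \eqref{crude} with $\varphi$ the truncated distance to
$\supp\varphi_i$. It shows that
$$
\|L(\psi_iv_i)-\varphi_if\|=\|[L_i,\psi_i]v_i\|
\ls e^{(C_0T_1-r/4)/\eps}\|f\| .
$$
By \eqref{crude} again, $\psi_iv_i$ is exponentially close to the solution of
$Lv=\varphi_if$.

For the source $\varphi_0f$, \eqref{crude} with $\varphi=-\theta x_d$ shows
that $\|e^{-\theta z}v\|$ is exponentially small. Then \eqref{en} gives
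$\|v\|\ls\|f\|$. Thus $\|v\|\ls\eps^{-1/2}\|f\|$ on $[t_0,t_0+T_1]$.

Now multiply $v$ by a function of $t$ that is zero for $t\le t_0+T_1/2$ and one
for $t\ge t_0+T_1$, and repeat. After $O(T/T_1)$ steps we reach $t=T$.
\end{proof}

\section{Well-posedness of the residual problem}\label{residual}

\subsection{The linearized problem}

Consider
\begin{equation}\label{linres}
\begin{gathered}
A_0(p)\D_tv+\sum A_j(p)\D_jv+c_0v=f,\\
\Gamma_Dv=g_D,\qquad \D_dv^N+\beta v-g_N\in K\FF(p)\quad\text{on }x_d=0 .
\end{gathered}
\end{equation}
The coefficients are smooth with bounded derivatives. Data and solutions vanish
in the past and are $H^\infty$ on bounded time intervals.

\begin{prop}\label{hyp}
Let $p$ be $\delta$-close to an admissible state $p_0$, and let $c_0$ and
$\beta$ vanish for large $|t|$.

\textup{(i)} Problem \eqref{linres} has a unique solution, and its restriction
to $t\le T$ depends only on the data for $t\le T$. If $g_D=0$ and $g_N=0$, its
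support spreads from that of $f$ with speed at most $C_0$.

\textup{(ii)} There is $n=n(d)$ with the following property. Suppose that
$a=(p-p_0,c_0,\beta)$ is bounded in $H^n$ and that $a$ and the data are
supported in a fixed range of $t$. Suppose also that $p-p_0$ is supported in a
fixed range of $x_d$. Then on bounded time intervals, for all $s$,
\begin{equation}\label{tame}
\|v\|_{H^s}\le C_s\big(\|(f,g)\|_{H^{s+n}}+\|a\|_{H^{s+n}}\|(f,g)\|_{H^n}\big).
\end{equation}
\end{prop}

\begin{proof}
\textbf{1. Existence.} After subtracting a lifting we may assume $g=0$. Let
$v^\eps$ solve the viscous problem \eqref{L}, \eqref{Lbc} with $b=p$, the given
$c_0$ and $\beta$, and $c_j=0$ for $j\ge1$. For $f\in H^\infty$ the quantity
$\cD$ in \eqref{locest} is bounded. So $\cN_s(v^\eps)$ is bounded for every
$s$.

Put $u=\D_dv^{\eps,2}$. Eliminating $\D_dv^{\eps,1}$ gives
$$
\eps\D_du=G_d(p)u+h+\eps h' .
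$$
Here $h$ is linear in $f$, $v^\eps$ and $\nabla_{X'}v^\eps$, and $h'$ is linear
in $u$, $v^\eps$ and their tangential derivatives. In particular $h+\eps h'$ is
bounded in each norm $\|\cdot\|_s$.

By (H5) there is a symmetric $\cS$ with $\re(\cS G_d)>0$ and
$\cS+CK^*K>0$. Since $Ku=-\beta v^\eps$ on the boundary, the corresponding
energy estimate shows, by induction on $s$, that $\|u\|_s$ is bounded. Hence so
are $\|\D_dv^\eps\|_s$, $\|h'\|_s$ and $\|\D_dh\|_s$.

Put $u_*=-G_d^{-1}h$. Then $\eps\D_d(u-u_*)=G_d(u-u_*)+O(\eps)$ in $L^2$. So the
unstable component of $u-u_*$ has trace $O(\eps^{1/2})$. As
$Ku+\beta v^\eps=0$ on the boundary, the distance from $Ku_*+\beta v^\eps$ to
$K\FF(p)$ there is $O(\eps^{1/2})$ in $L^2$.

A subsequence of $v^\eps$ converges weakly, with its traces, to a solution $v$
of the interior equation in \eqref{linres}. Since $A_d$ is invertible, $v$ is
smooth. The equation also shows that $u_*$ converges weakly to $\D_dv^2$, with
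its trace. So the boundary conditions hold. The statement on supports follows
from \eqref{crude}.

\textbf{2. Uniqueness.} Write the equation as $\D_dv=\Op(H_0+c)v+F$, and use it
to replace $\D_dv^N$ in the boundary condition. Proposition \ref{key} with
$\eps=0$ gives
\begin{equation}\label{hypest}
\gamma^{1/2}\|v\|+|v|\ls\gamma^{-1/2}\big(\|F\|_1+|F|+|g_D|_1+|g_N|\big),
\end{equation}
with the weight $e^{-\gamma t}$ understood. Letting $\gamma\to\infty$ gives
uniqueness and causality. As after Proposition \ref{local}, the solution lies
in $e^{\gamma t}H^\infty$ for all $\gamma\ge\gamma_1(p_0)$ when the data have
compact support in $t$.

\textbf{3. The tame estimate.} Let $\mathbf v$ be the vector of tangential
derivatives of $v$ of order $s$. It satisfies a direct sum of copies of
\eqref{linres}, coupled by terms of order zero whose coefficients involve only
$\nabla p$, $c_0$ and $\beta$. So \eqref{hypest} holds for $\mathbf v$, with
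constants that depend only on $s$ and $\|a\|_{H^n}$.

The remaining commutators enter the right side of \eqref{hypest} in two ways.
Terms with $s$ derivatives on $v$ are $O(\|\mathbf v\|+|\mathbf v|)$, and we
absorb them by fixing $\gamma$ large. The other terms live on a fixed time
interval. They have the form $\D^\alpha\tilde a\,\D^{\alpha'}v$, where
$\tilde a$ is a smooth function of $a$, $|\alpha'|\le s-1$ and
$|\alpha|+|\alpha'|\le s+2$. By the Gagliardo--Nirenberg inequalities in $X'$
they are bounded by
$$
C\big(\|v\|_{s-1}+|v|_{s-1}+\|a\|_{H^{s+3}}\|v\|_{L^\infty}\big).
$$
Proposition \ref{key}, at a fixed level, bounds $\|v\|_{L^\infty}$ by
$\|(f,g)\|_{H^n}$. We conclude by induction on $s$, recovering the normal
derivatives from the equation.
\end{proof}

\begin{cor}\label{hypglobal}
Let $p=u^0$ be as in Theorem \ref{T2}. Then \eqref{linres} has a solution in
$H^\infty(\Omega_T)$ vanishing for $t\le0$, for all data of this type.
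\end{cor}

\begin{proof}
Assume $g=0$, and that $f=0$ for $t\le t_0$. Use the partition of Section
\ref{patch}. For $i\ge1$, solve the localized problem with source $\varphi_if$.
For the source $\varphi_0f$, solve the symmetric hyperbolic Cauchy problem,
whose solution stays away from the boundary. By finite speed of propagation,
the sum solves \eqref{linres} for $t\le t_0+T_1$. Cut it off in time and
subtract it. The remaining source vanishes for $t\le t_0+T_1/2$, and we repeat.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $f$ be supported in $x_d\le x_*$. Let $\chi(x_d)$ have compact support and
equal one for $x_d\le x_*+1$. For $v\in H^\infty(\Omega_1)$ vanishing for
$t\le0$, put $p=\uu+\chi v$ and
$$
\Phi(v)=\Big(A_0(p)\D_tv+\sum A_j(p)\D_jv,\ \ \Gamma_Dv|_{x_d=0},\ \
\ell(p)\D_dv^N|_{x_d=0}\Big).
$$
The spaces of $H^\infty$ functions vanishing for $t\le0$ are tame, by Seeley
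extension. Near zero, $\Phi$ is a smooth tame map between such spaces.

The equation $\Phi'(v)\dot v=(\dot f,\dot g)$ has the form \eqref{linres}.
Extend its coefficients and data beyond $t=1$, with compact support in $t$. If
$v$ is small in a fixed Sobolev norm, Proposition \ref{hyp} shows that
$\Phi'(v)$ is invertible with a tame inverse. The inverse depends continuously
on $v$, by \eqref{tame} and the resolvent identity.

The Nash--Moser theorem \cite[Theorems II.3.1.1 and III.1.1.1]{Ha} states that
a smooth tame map with these properties is locally invertible. So the range of
$\Phi$ contains all data that are small in some fixed Sobolev norm.

Let $\psi\in C_0^\infty(\RR)$ equal one on $[-1,1]$. Our data vanish to
infinite order at $t=0$, so $\psi(t/T)(f,g-\Gamma_D\uu,0)$ tends to zero in
every $H^s$ as $T\to0$. It therefore equals $\Phi(v)$ for some small $v$. For
$t\le T$, finite speed of propagation gives $v=0$ for $x_d\ge x_*+1$. Thus
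$\chi v=v$, and $\uu+v$ solves \eqref{res}. Uniqueness follows from Theorem
\ref{T2}, since any solution is the limit of $u^\eps$. \qed

\section{Nonlinear stability and the small viscosity limit}\label{nonlinear}

Let $u_a$ be the approximate solution of order $M$ from Proposition
\ref{approx}, and let $L$ be the linearization of $\cL_\eps$ about $u_a$. It is
of the type considered in Section \ref{patch}. Let $L_w$ be the operator
\eqref{L} with the same $c_j$ and with $b=u_a+w$. All functions in this section
vanish for $t\le0$. Put
$$
\cX_n(v)=\|v\|_{H^n(\Omega_T)}+\|\nabla_xv^2\|_{H^n(\Omega_T)}
+\|v|_{x_d=0}\|_{H^n}.
$$

\begin{lem}\label{high}
Let $s\ge d+4$. There is $K_1$, independent of $M$, with the following
property. Suppose that $\cX_s(w)\le\eps^{K_1}$, that $L_wv=f+\sum\D_jh_j$ with
$h_j^1=0$, and that $\Gamma_Dv=0$ and $\D_dv^N=0$ on the boundary. Then, for
small $\eps$ and $n\in\{s-1,s\}$,
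$$
\cX_n(v)\le C\eps^{-K_1}\big(\|f\|_{H^n}+\|h\|_{H^n}+\|h|_{x_d=0}\|_{H^n}\big).
$$
\end{lem}

\begin{proof}
Write $\cX_j=\cX_j(v)$. Let $\cD$ be the sum of the norms of the data and of
$\cX_s(w)\cX_n$. We write $a\preceq b$ if $a\le C\eps^{-K}b$ with $K$
independent of $M$. Treating $(L_w-L)v$ as a source, Proposition \ref{global}
and \eqref{en} give $\cX_0\preceq\cD$. We claim that
\begin{equation}\label{step}
\cX_j\preceq\cX_{j-1}+\cD,\qquad 1\le j\le n .
\end{equation}
This gives $\cX_n\preceq\cD$, and the lemma follows by absorbing
$\cX_s(w)\cX_n$.

\textbf{1. Differentiating the equation.} Let $\psi(x_d)$ vanish near zero and
equal one outside a collar in which $A_d^{11}$ is invertible. Let
$\mathcal Zv$ be the collection of the tangential derivatives of $v$ of order
$j$ and of all derivatives of $\psi v$ of order $j$. These functions satisfy
the same boundary conditions as $v$.

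Tangential derivatives of $u_a$ are $O(1)$, and so are all its derivatives on
$\supp\psi$. Write the viscous commutators in divergence form, and estimate
the commutators containing $w$ by the usual product inequalities. We obtain
$L_w\mathcal Zv=f'+\sum\D_lh'_l$ with
\begin{gather*}
\|f'\|+\eps^{-1/2}\|h'\|\le C\|v\|_{H^j}+C\eps^{-K}(\cX_{j-1}+\cD),\\
|h'|\preceq(\cX_{j-1}\cX_j)^{1/2}+\cD .
\end{gather*}
The last bound is the trace inequality for $j-1$ tangential derivatives of
$\nabla_xv^2$.

\textbf{2. The parabolic component.} Derivatives of $v^2$ of order $j$ that
contain a space derivative are controlled by $\cX_{j-1}$. For $\D_t^jv^2$, the
equation gives $\|\D_t^jv^2\|_{L^2_tH^{-1}_x}\preceq\cX_{j-1}+\cD$. So by
\eqref{interp},
$$
\|v^2\|_{H^j}^2\preceq(\cX_{j-1}+\cD)\cX_j .
$$
Lemma \ref{energy} now yields
\begin{equation}\label{Z}
\cN(\mathcal Zv)^2\le C\|v\|^2_{H^j}
+C\eps^{-K}(\cX_{j-1}+\cD)(\cX_j+\cD).
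\end{equation}

\textbf{3. Normal derivatives.} In the collar, solve the first block of the
equation for $\D_dv^1$. By induction on the number of normal derivatives,
$$
\|v\|_{H^j}\le C\big(\|\mathcal Zv\|+\|v^2\|_{H^j}\big)
+C\eps^{-K}(\cX_{j-1}+\cD),
$$
with $C$ independent of $\eps$. So for a fixed large $\gamma$ the first term on
the right of \eqref{Z} is absorbed. Solving the second block for $\D_d^2v^2$
gives in the same way $\cX_j\preceq\cN(\mathcal Zv)+\|v\|_{H^j}+\cD$. Hence
$\cX_j^2\preceq(\cX_{j-1}+\cD)(\cX_j+\cD)$, which is \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $R_a=\cL_\eps(u_a)-f$, so that $\|R_a\|_{H^s}\ls\eps^{M+1-s}$. The function
$u_a+v$ solves \eqref{visc}, \eqref{bc} if $\Gamma_Dv=0$ and $\D_dv^N=0$ on the
boundary and
$$
L_vv=-R_a-Q_0(v)-\sum_{j\ge1}\D_jQ_j(v).
$$
Here the $Q_j$ are smooth functions of $(X,z,v)$ that vanish to second order at
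$v=0$ and contain no derivatives of $v$. For $j\ge1$ we have $Q_j^1=0$.

Put $v_0=0$, and define $v_{i+1}\in H^\infty$ by
$L_{v_i}v_{i+1}=-R_a-Q_0(v_i)-\sum\D_jQ_j(v_i)$, with the same boundary
conditions. By Lemma \ref{high}, as long as $\cX_s(v_i)\le\eps^{K_1}$,
\begin{align*}
\cX_s(v_{i+1})&\le C\eps^{-K}\big(\eps^{M}+\cX_s(v_i)^2\big),\\
\cX_{s-1}(v_{i+1}-v_i)&\le
C\eps^{-K}\big(\cX_s(v_i)+\cX_s(v_{i-1})\big)\cX_{s-1}(v_i-v_{i-1}),
\end{align*}
where $K\ge K_1$ is independent of $M$. Take $M>2K+2$. For small $\eps$, the
iterates satisfy $\cX_s(v_i)\le\eps^{M-K-1}$ and converge in the norm
$\cX_{s-1}$. The limit gives a solution with
$\|u^\eps-u_a\|_{H^s}\le\eps^{M-K-1}$.

The difference of two solutions satisfies a homogeneous problem of the form
\eqref{L}, \eqref{Lbc}. For fixed $\eps$ it vanishes, by the proof of Lemma
\ref{energy} with $\gamma$ large. Since $M$ is arbitrary, the expansion and the
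stated rates follow.
\end{proof}

\section{A counterexample}\label{counter}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, with
$\sigma_3=\diag(1,-1)$. For $q\in\RR$ and $v\in\CC^2=\RR^4$ consider
\begin{equation}\label{ex}
\begin{aligned}
&\D_tq-\tfrac12\D_3q-\eps\Delta q=-\tfrac12e^{-x_3},\\
&\D_tv+\sigma_3(\D_2+\D_3)v+(1+q)(\sigma_1\D_1+\sigma_2\D_2)v-\eps\Delta v=f,
\end{aligned}
\end{equation}
with $\D_3q=0$ and $\D_3v=0$ on $x_3=0$. The system is symmetric. Its
characteristic speeds are
$$
-\tfrac12\xi_3,\qquad
\pm\big((\xi_2+\xi_3)^2+(1+q)^2(\xi_1^2+\xi_2^2)\big)^{1/2},
$$
and they are distinct for $q>-1/4$ and $\xi\neq0$. So (H1)--(H5) hold, while
\eqref{geom} fails at $\eta_2=0$. The residual boundary condition is
$\D_3v_1=0$. For $f=0$ there are the stationary solutions $v=0$,
$$
q^\eps=1-\frac{e^{-x_3}-2\eps e^{-x_3/2\eps}}{1-2\eps}
\ \longrightarrow\ q^0=1-e^{-x_3}.
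$$
The forcing $f$ does not affect $q$, so the equation for $v$ is linear.

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{1. Normal modes.} Write $x=x_3$ and $n=|\eta|$. We seek inviscid
solutions $v=e^{-i\omega t+i\eta\cdot y}\phi(x)$. Multiply $\phi$ by
$e^{i\eta_2x}$, and its second component by a constant phase that turns
$\eta_1\sigma_1+\eta_2\sigma_2$ into $n\sigma_1$. Let $a$ and $b$ be the sum
and the difference of the resulting components. They must satisfy
$$
a'=i\big(\omega+n(1+q^0)\big)b,\qquad b'=i\big(\omega-n(1+q^0)\big)a,
$$
with $(a+b)'=i\eta_2(a+b)$ at $x=0$. Put
$$
h=(2n^2)^{-1/3},\qquad x=hs,\qquad \omega=n(1+hE),\qquad \eta_2=\alpha/h,
$$
where $\alpha>0$ is fixed, and let $q_h(s)=(1-e^{-hs})/h$. Eliminating $b$
gives
\begin{equation}\label{airy}
\Big(\frac{2a_s}{2+h(E+q_h)}\Big)_s=(q_h-E)a .
\end{equation}
The boundary condition becomes $a_s-i\alpha a+O(n^{-1/3})(a,a_s)=0$ at $s=0$,
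with an error that is holomorphic in $E$.

Let $E_0>0$ satisfy $\Ai'(-E_0)=0$. Take $|E-E_0|\le1$ and $s_0=E_0+3$. For
small $h$, the form associated with \eqref{airy} is uniformly coercive on
$(s_0,\infty)$. So there is a unique solution with $a(s_0)=1$ and
$a\in H^1(s_0,\infty)$. It is holomorphic in $E$ and bounded in $H^1$. Extend it
to $[0,s_0]$ by the equation.

As $h\to0$ it converges in $C^1_{\rm loc}$ to $\Ai(s-E)/\Ai(s_0-E)$, the only
square integrable solution of $a_{ss}=(s-E)a$ with this normalization. The
limiting boundary condition is
$$
\Ai'(-E)=i\alpha\Ai(-E).
$$
Since $\Ai''(-E_0)=-E_0\Ai(-E_0)\ne0$, this equation has a simple root
$E=E_0+i\alpha/E_0+O(\alpha^2)$. For small $\alpha$ the root has positive
imaginary part. By Hurwitz's theorem, the exact boundary condition has a root
nearby for all large $n$. Thus $\im\omega=nh\im E\ge cn^{1/3}$, which proves
(i). The equations for $(a,b)$ also give
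$\|\phi\|_{H^s}\le C_sn^s\|\phi\|_{L^2}$.

\textbf{2. The viscous limit at a fixed frequency.} Fix such an $\eta$. The
Fourier transform of \eqref{ex} in $y$ is
\begin{equation}\label{oned}
\D_tV+\sigma_3V'+iB^\eps(x)V+\eps n^2V-\eps V''=F,\qquad V'(t,0)=0,
\end{equation}
where $B^\eps$ is Hermitian and bounded in $W^{1,\infty}$ uniformly in $\eps$.
The derivative $V'$ satisfies a Dirichlet problem. The energy estimates for
$V'$ and $V$, together with $|V(t,0)|^2\le2\|V\|\|V'\|$, give
\begin{equation}\label{H1}
\sup_{t\le T}\|V\|_{H^1}\le C(\eta)\|F\|_{L^2_tH^1_x}
\end{equation}
uniformly in $\eps$.

Let $\psi(t)$ equal zero for $t\le0$ and one for $t\ge T/3$. Put
$V^0=\psi e^{-i\omega t}\phi$ and $F=\psi'e^{-i\omega t}\phi$. The function
$$
V^0+\eps e^{-x/\eps}\big(0,\D_xV^0_2(t,0)\big)
$$
satisfies the Neumann condition. It solves \eqref{oned} up to an error
$O(\eps^{1/2})$ in $L^2_tH^1_x$. By \eqref{H1}, the solution $V^\eps$ of
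\eqref{oned} converges to $V^0$.

\textbf{3. Conclusion.} Suppose that, along a given sequence $\eps\to0$, the
solutions $v^\eps$ are bounded in $L^2(\Omega_T)$ for every $f\in H^\infty$
vanishing for $t\le0$. By the Banach--Steinhaus theorem,
$\|v^\eps\|_{L^2(\Omega_T)}\le C\|f\|_{H^s}$ for some $C$ and $s$.

Take $f=F(t,x)g(y)$, and let $\hat g$ concentrate at $\eta$. For fixed $\eps$
this gives $\|V^\eps\|_{L^2}\le Cn^s\|F\|_{H^s}$. Letting $\eps\to0$, we obtain
$$
e^{(2T/3)\im\omega}\le C'n^{2s}e^{(T/3)\im\omega}.
$$
This is impossible for large $n$. So some $f$ gives unbounded solutions, and by
linearity so does every nonzero multiple of it.
\end{proof}

\section{The compressible Navier--Stokes equations}\label{NSsec}

We prove Corollary \ref{NS}. Take $u^1=\varrho$ and
$u^2=(\mathbf u,\vartheta)$, or $u^2=\mathbf u$ in the isentropic case.
Hypotheses (H1), (H3) and (H4) are classical when $\mathbf u_d\ne0,\pm c$; see
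\cite{GMWZ5}. After symmetrization the principal viscous terms are
$\mu\Delta\mathbf u+(\mu+\mu')\nabla\dv\mathbf u$ and
$(\kappa/\vartheta)\Delta\vartheta$.

For (H2), write $\mathbf u=(\mathbf u_y,\mathbf u_d)$. We represent the first of
these operators by the bilinear form
$$
\mu\nabla\mathbf u:\nabla\mathbf v+(\mu+\mu')\big(
\dv\mathbf u\,\dv_y\mathbf v_y+\D_d\mathbf u_d\,\D_d\mathbf v_d
+\D_d\mathbf u_y\cdot\nabla_y\mathbf v_d\big).
$$
Its normal flux is $(\mu\D_d\mathbf u_y,(2\mu+\mu')\D_d\mathbf u_d)$. On the
diagonal it is at least $\frac12(\mu-\mu')|\nabla\mathbf u|^2$. So (H2) holds.

\subsection{Outflow with Neumann conditions}

Here $N_D=0$, and (H5) is automatic. The characteristic speeds are
$\mathbf u\cdot\xi$ and $\mathbf u\cdot\xi\pm c|\xi|$. Thus
$\D_{\xi_d}\lambda_j(\eta,0)=\mathbf u_d\ne0$, and (P) holds. In the isentropic
case
$$
G_d=\diag\Big(\frac{\varrho\mathbf u_d}{\mu}I_{d-1},\
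\frac{\varrho(\mathbf u_d^2-c^2)}{(2\mu+\mu')\mathbf u_d}\Big).
$$
For subsonic outflow only the last entry is positive. The residual condition is
therefore $\D_d\mathbf u_d=0$. This proves (a).

\subsection{Supersonic inflow through an insulated wall}

Here $N_+=N$, $\FF=\{0\}$ and $k=1$. All frequencies with $\gamma=0$ are
hyperbolic, because $SA_d>0$. We verify the rest of (M).

Remove the tangential velocity by a Galilean transformation, and rescale so that
$\mathbf u_d=1$ and $\mu/\varrho=1$. The eigenvalue problem for $U=(r,w,\Theta)$
is
\begin{equation}\label{NSlin}
\begin{aligned}
&(\lambda+\D_z)r+a\dv w=0,\\
&(\lambda+\D_z)w+\nabla(ar+\alpha\Theta)=\Delta w+\nu'\nabla\dv w,\\
&(\lambda+\D_z)\Theta+\alpha\dv w=\kappa'\Delta\Theta ,
\end{aligned}
\end{equation}
with $r=0$, $w=0$ and $\Theta'=0$ at $z=0$. Here $\nabla=(i\eta,\D_z)$,
$\nu'=1+\mu'/\mu$, $\kappa'=\kappa/(\mu e_\vartheta)$ and
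$a^2+\alpha^2=c^2/\mathbf u_d^2$. Constants below are uniform for small
$(a,\alpha)$.

\textbf{1. Low frequencies.} For $|\zeta|\le\rho_*$, the decaying solutions are
those of $U'=HU$, where $H$ is analytic in $(\lambda,\eta,a,\alpha)$. Hence
$D\approx|H_{\Theta\Theta}|$. By symmetry in $\eta$,
$$
H_{\Theta\Theta}=-a_1\lambda-a_2|\eta|^2+O(|\lambda|^2+|\eta|^4),
$$
with $a_1$ and $a_2$ real. At $a=\alpha=0$ the last equation of \eqref{NSlin}
decouples, and $a_1=1$, $a_2=\kappa'$. So for small $(a,\alpha)$, and after
decreasing $\rho_*$, we have $D\ge c(|\lambda|+|\eta|^2)$ for $\gamma\ge0$ and
$|\zeta|\le\rho_*$. This implies \eqref{refined}.

\textbf{2. The remaining frequencies.} Let $U$ be a nonzero decaying solution
satisfying the boundary conditions. By Lemma \ref{known}(iv),
$\Theta(0)\ne0$. The derivative $W=U'$ also solves \eqref{NSlin}. Let $A$ be
the symmetric coefficient of $\D_z$ on the left of \eqref{NSlin}, so that
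$A\ge\frac12$. Let $\tilde b=\diag(I,1+\nu')$. Since $\Theta'(0)=0$, the energy
identity for $W$ gives
$$
c\|\nabla w'\|^2-\tfrac12(AW,W)(0)+\re(\tilde bw'',w')(0)\le0 .
$$
At $z=0$ the first equation gives $(AW)_r=0$, and the second gives
$$
\tilde bw''=(AW)_w+(i\alpha\eta\Theta,0)-\nu'(i\eta w_d',\,i\eta\cdot w_y').
$$
The last term contributes a purely imaginary number to $(\tilde bw'',w')$. Also
$((AW)_w,w')=(AW,W)$ at $z=0$. Hence
$$
c\|\nabla w'\|^2+\tfrac12(AW,W)(0)\le|\alpha||\eta||\Theta(0)||W(0)| ,
$$
and so $\|\nabla w'\|+|W(0)|\le C|\alpha||\eta||\Theta(0)|$.

Let $\sigma$ be the root of $\kappa'\sigma^2-\sigma=\lambda+\kappa'|\eta|^2$
with $\re\sigma\ge1/\kappa'$. Multiply the equation for $\Theta'$ by
$e^{-\sigma z}$ and integrate. This gives
$$
\kappa'\Theta''(0)=-\alpha\int_0^\infty e^{-\sigma z}\dv w'\,dz .
$$
The third equation of \eqref{NSlin} at $z=0$ reads
$(\lambda+\kappa'|\eta|^2)\Theta=\kappa'\Theta''-\alpha w_d'$. Therefore
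$$
\big|\lambda+\kappa'|\eta|^2\big|\le C\alpha^2|\eta| .
$$
Since $\re\lambda\ge0$, this forces $|\zeta|\le C'\alpha^2$. For large Mach
number this is less than $\rho_*$, and by Step 1 there is no such solution with
$\zeta\ne0$. This proves (b). \qed

\appendix
\section{Construction of approximate solutions}\label{app}

The construction follows the scheme of \cite{GMWZ9}. The new ingredient is the
solvability of the outer problems, given by Corollary \ref{hypglobal}.

\begin{prop}\label{approx}
Let $u^0$ be as in Theorem \ref{T2}. For each $M$ there is a function
$$
u_a=u^0+\sum_{j=1}^{M+1}\eps^j\big(u^j(X)+V^j(X',x_d/\eps)\big)
$$
that equals $\uu$ for $t\le0$, satisfies \eqref{bc} exactly, and obeys
$\|\cL_\eps(u_a)-f\|_{H^s(\Omega_T)}\le C_s\eps^{M+1-s}$ for all $s$. The $u^j$
lie in $H^\infty$. The $V^j$ and their $z$-derivatives are $O(e^{-2\theta z})$
in $H^\infty_{X'}$. The terms with $j\le M$ do not depend on $M$.
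\end{prop}

\begin{proof}
\textbf{1. Profile equations.} Substitute $u_a$ in \eqref{visc}. In the terms
that decay in $z$, expand the slow factors at $x_d=\eps z=0$. At order
$\eps^j$ we obtain
\begin{gather}
\cL_0'(u^0)u^j=F^j\quad(j\ge1),\label{outer}\\
A_d(u^0)\D_zV^{j+1}-B_{dd}(u^0)\D_z^2V^{j+1}=Q^j\quad(j\ge0).\label{inner}
\end{gather}
Here $F^j$ depends only on $u^0,\dots,u^{j-1}$, and $Q^0=0$. For $j\ge1$,
$$
Q^j=-(A_d'(u^0)u^j)\D_zV^1+(B_{dd}'(u^0)u^j)\D_z^2V^1+\tilde Q^j,
$$
where $u^0$ and $u^j$ are evaluated at $x_d=0$. The term $\tilde Q^j$ decays
exponentially, and depends only on $u^0,\dots,u^{j-1}$ and $V^1,\dots,V^j$.
The boundary conditions are
\begin{equation}\label{wkbbc}
\Gamma_D(u^j+V^j)=0\quad(j\ge1),\qquad
\D_du^{j,N}+K\D_zV^{j+1,2}=0\quad(j\ge0).
\end{equation}

\textbf{2. Solution of the profile equations.} Eliminating $\D_zV^{j+1,1}$
turns \eqref{inner} into a first-order system for $\D_zV^{j+1,2}$ with matrix
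$G_d(u^0)$. It has exponentially decaying solutions. The unstable component of
$\D_zV^{j+1,2}(0)$ is a linear functional of $Q^j$, and the component in
$\FF(u^0)$ is free. We then integrate from $z=\infty$.

For $j=0$, the Neumann condition in \eqref{wkbbc} can be met because $u^0$
satisfies \eqref{res}. By (H5) it determines $V^1$. For $j\ge1$, it can be met
exactly when
$$
\D_du^{j,N}+\beta u^j-g^j_N\in K\FF(u^0),
$$
where $\beta(X')$ is a smooth matrix determined by $u^0$ and $V^1$, and $g_N^j$
is already known. Together with \eqref{outer} and the Dirichlet condition in
\eqref{wkbbc}, this is a problem of the form \eqref{linres}. Corollary
\ref{hypglobal} gives $u^j$, and then $V^{j+1}$ is determined.

We stop at $j=M$, and take for $u^{M+1}$ any smooth function that vanishes for
$t\le0$ and satisfies $\Gamma_D(u^{M+1}+V^{M+1})=0$ and $\D_du^{M+1,N}=0$ on
the boundary. Then \eqref{bc} holds exactly. The interior error is
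$\eps^{M+1}$ times a two-scale function, and each normal derivative costs a
factor $\eps^{-1}$.
\end{proof}

\end{document}
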